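\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Results for the Self-consistent Capacitance of Gated
Heterostructures in In-plane Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capacitance of a gated heterostructure is derived from the
self-consistent equations without numerical solution or trial
wavefunctions. A series formula and a law for the subband steps hold
at any in-plane field, with local exchange and correlation included.
For a junction with an infinite barrier, in the Hartree approximation,
we prove that the zero-field centroid prefactor lies between $5/9$ and
$3/4$, that a weak field raises the one-subband capacitance at all
electron densities up to 16 times the depletion density $N_d$, and
that no field creates a saddle point in the lowest subband. The
zero-field step at the second subband is always upward, is smaller
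than its density-of-states value, and vanishes as $N_d^{1/3}$. The
high-field limit is also found.
\end{abstract}
\maketitle

The electron channel at a $\rm GaAs/Al_xGa_{1-x}As$ interface and the
metal gate above it form the two plates of a capacitor. At low
temperature the impurity charges do not follow the gate voltage $V_g$,
which changes only the areal density $N$ of the channel. The thickness
and the Fermi energy of the channel vary with $N$, and both enter the
capacitance per unit area $C=e\,dN/dV_g$, where $e>0$. For one
occupied subband and no magnetic field it is customary \cite{trad} to
write
\begin{equation}
\label{trad}
C^{-1}=C_b^{-1}+\frac{\gamma\bar z}{\epsilon}+\frac{1}{e^2g_0}\,.
\end{equation}
The barrier, of width $d_b$, contributes $C_b=\epsilon/d_b$. The
centroid of the channel is at $\bar z$, the density of states is
$g_0=m/\pi\hbar^2$, and $\gamma$ is usually quoted as 0.5--0.7.

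Hampton et al.\ \cite{hampton} found that a field $B$ parallel to the
interface changes $C$ in a strongly density-dependent way, with a
minimum at intermediate fields. Jungwirth and Smr\v{c}ka \cite{js}
reproduced the data by a numerical self-consistent calculation. They
concluded that (\ref{trad}) fails in a field, and that the doubling of
the density of states is only one of the contributions to the step in
$C$ at the second subband. Their formulae contain derivatives that
must be computed numerically, and fix neither the sign of the field
dependence nor the sign or size of the step. An initial rise of $C$
with $B$ had appeared in their calculation for a double junction
\cite{js93}. Later, Junquera et al.\ \cite{junquera} gave a variational
expression for one subband at $B=0$ and computed the drop of $C^{-1}$
at subband thresholds. Sammon et al.\ \cite{sammon} found
$C^{-1}-C_b^{-1}\propto B^{-2/3}$ for thick layers in the Thomas--Fermi
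approximation. Scaled numerical solutions for accumulation layers are
given in \cite{scaled}.

Here we treat the problem of \cite{js} analytically. Equations
(\ref{series}), (\ref{weak}) and (\ref{step}) give the capacitance, its
weak-field change and its steps for any confinement and any local
exchange-correlation potential. We then determine their signs and
magnitudes for the Hartree model of a single junction. These results,
(\ref{gamma}), (\ref{sign}), (\ref{high}), (\ref{bound}) and
(\ref{pure}), concern the exact self-consistent solution and are to
our knowledge new.

We consider a laterally uniform layer at zero temperature and neglect
spin splitting. With the interface at $z=0$, the potential energy of
an electron is
\begin{equation}
v(z)=v_{\rm ext}(z)+\frac{e^2}{\epsilon}\int\min(z,z')\,n(z')\,dz'
+v_{xc}(n(z))\,,
\end{equation}
where $n$ is the electron density and $v_{\rm ext}$ describes the band
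offset and the fixed charges. If the Fermi energy $\mu$ is measured
from the same zero, Poisson's equation gives
$eV_g=e^2N/C_b+\mu+{\rm const}$. The levels are
$E_i(X)+\hbar^2k_y^2/2m$, where $E_i$ and the real orbitals $\phi_i$
belong to
\begin{equation}
\label{ham}
-\frac{\hbar^2}{2m}\partial_z^2+\frac{m\omega_c^2}{2}(z-X)^2+v(z)\,,
\end{equation}
with $\omega_c=eB/m$, $X=k_x\ell^2$ and $\ell^2=\hbar/eB$.

Let $g$ be the total density of states at $\mu$, assumed finite, and
let $\rho(z)$ be the average of $\phi_i^2$ over the states at $\mu$.
We write $\langle u,u'\rangle=\int uu'\,dz$. A small change of gate
voltage moves the Fermi contours and polarizes the orbitals. To first
order,
\begin{equation}
\label{lin}
\delta N=g\,(\delta\mu-\langle\rho,\delta v\rangle)\,,\qquad
\delta n=\rho\,\delta N-P\,\delta v\,,
\end{equation}
where the symmetric operator $P\ge0$ is defined by
\begin{equation}
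\label{P}
\langle u,Pu\rangle=g\,{\rm Var}(u_{ii})
+\sum_{i\ne j}\int\frac{d^2k}{2\pi^2}\,
\frac{\nu_i-\nu_j}{E_j-E_i}\,u_{ij}^2\,.
\end{equation}
Here $\nu_i$ are occupation numbers, $u_{ij}$ are matrix elements at
given $X$, and the variance is taken over the states at $\mu$.
Self-consistency requires $\delta v=K\delta n$, with
$K=(e^2/\epsilon)\min(z,z')+(dv_{xc}/dn)\,\delta(z-z')$. Hence
$\delta v=\tilde K\rho\,\delta N$, where $\tilde K=K(1+PK)^{-1}$ is
symmetric. The inverse exists at any nondegenerate minimum of the
energy. The first of equations (\ref{lin}) now gives
\begin{equation}
\label{series}
C^{-1}=C_b^{-1}+\frac{L}{\epsilon}+\frac{1}{e^2g}\,,\qquad
L=\frac{\epsilon}{e^2}\langle\rho,\tilde K\rho\rangle\,.
\end{equation}
Thus the three-term form of (\ref{trad}) survives at any field and for
any number of subbands, although $g$ depends on $B$ and $N$. The length
$\gamma\bar z$ is replaced by $L$, which measures the screened
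self-interaction of the charge at the Fermi level. This separation of
the response is familiar from mesoscopic capacitors and from chemical
hardness \cite{response}. For one subband at $B=0$, (\ref{series}) is
equivalent to the expression in \cite{junquera}.

By the \emph{ideal junction} we shall mean the model with an infinite
barrier at $z=0$, with $v_{xc}=0$, and with a depletion field
$eN_d/\epsilon$ that is uniform across the channel. In it
\begin{equation}
v_z=f+\lambda Q\,,\quad v(0)=0\,,\quad
Q(z)=\frac1N\int_z^\infty n\,dz'\,,
\end{equation}
where $f=e^2N_d/\epsilon$, $\lambda=e^2N/\epsilon$, and a subscript $z$
denotes a derivative. The kernel is now positive, since
$\langle u,Ku\rangle=(e^2/\epsilon)\int_0^\infty(\int_z^\infty u)^2dz$.
Writing $\tilde K=K^{1/2}(1+K^{1/2}PK^{1/2})^{-1}K^{1/2}$ we obtain
\begin{equation}
\label{ineq}
0<\tilde K\le K\,,\qquad 0\le\tilde K-K+KPK\le KPKPK\,.
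\end{equation}
In particular, $C<C_b$ at every field.

We begin with the ideal junction at $B=0$ and one occupied subband,
with orbital $\phi$, and set $\hbar^2/2m=1$. Since $Q_z=-\phi^2$, the
Schr\"odinger equation has the first integral
\begin{equation}
\label{first}
\phi_z^2+(E_0-v)\phi^2=s\,,\qquad s=fQ+\tfrac12\lambda Q^2\,.
\end{equation}
We take $Q$ as the independent variable, like the mass coordinate of
gas dynamics, and put $p(Q)=\phi^2$. With primes denoting $d/dQ$, we
have $\phi_z/\phi=-p'/2$ and $v-E_0=p'^2/4+pp''/2$. The coupled
Schr\"odinger and Poisson equations therefore reduce to
\begin{equation}
\label{ode}
p''=-2s/p^2\,,\qquad p(0)=p(1)=0\,.
\end{equation}
The solution is the unique minimizer of the strictly convex functional
${\cal E}=\int_0^1(p'^2/4+s/p)\,dQ$. It is concave, so $Q/p$ increases
with $Q$. Near the barrier $p\propto(1-Q)^{2/3}$, and for $Q\to0$ it
behaves as $Q$ times a power of $|\ln Q|$. Multiplying $f$ and
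$\lambda$ by a common factor multiplies $p^3$ by that factor.

Let a dot denote $N\partial/\partial N$ at fixed $Q$, and define
$\theta=3\dot p/p$ and $t=\dot s/s$. The function $t$ is nondecreasing
in $Q$, obeys $\dot t=t(1-t)$, and has the maximum
\begin{equation}
t_m=N/(N+2N_d)\,.
\end{equation}
Introduce ${\cal M}y=y-(p/6s)(p^2y')'$ and
$\Gamma=p^3\theta'^2/6s\ge0$. Differentiating (\ref{ode}) once and
twice, and using the product rule for $\theta^2$, we find
\begin{equation}
\label{M}
{\cal M}\theta=t\,,\quad
{\cal M}\dot\theta=t-2t\theta+\theta^2+\tfrac23\Gamma\,,\quad
{\cal M}\theta^2=2t\theta-\theta^2-2\Gamma\,.
\end{equation}
Two elementary facts will be used repeatedly.

(i) If $Y=py$ vanishes at both ends and ${\cal M}y\ge0$, then $y\ge0$.
Indeed, $-Y''+4sY/p^3=(6s/p^2){\cal M}y$, which excludes a negative
minimum of $Y$.

(ii) Suppose that $y'$ has the sign of a function $j$ with
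$j(0)=j(1)=0$, and that $j'$ has the sign of a function $F(y,Q)$ which
increases strictly with $y$. If $F$ is nondecreasing in $Q$, then $y$
is nonincreasing. For on a maximal interval with $j>0$ both $y$ and
$F$ would increase, so $j'$ could not pass from positive to negative
values, as it must. In the same way $y$ is nondecreasing if $F$ is
nonincreasing in $Q$.

From (i) and ${\cal M}1=1$ we get $0\le\theta\le t_m$. Equations
(\ref{M}) also give
\begin{align*}
{\cal M}(\theta-\theta^2-\dot\theta)&=\tfrac43\Gamma\ge0\,,\\
{\cal M}(\theta-\tfrac23\theta^2+\dot\theta)
&=2t-\tfrac53t^2+\tfrac53(t-\theta)^2+2\Gamma
\ge(2-\tfrac53t_m)\,{\cal M}\theta\,.
\end{align*}
Consequently, at every $Q$,
\begin{equation}
\label{theta}
0\le\theta\le t_m\,,\quad \dot\theta\le\theta-\theta^2\,,\quad
\theta-\tfrac23\theta^2+\dot\theta\ge(2-\tfrac53t_m)\,\theta\,.
\end{equation}
Next, $j=p^2\theta'$ has the integrable derivative $(6s/p)(\theta-t)$.
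Its limits at the ends must vanish, because $\theta$ is bounded and
$\int dQ/p^2$ diverges at each end. By (ii), $\theta$ is nondecreasing.
Denote by $[y]_h$ the mean of $y$ over $0<Q<1$ with weight $h$. Then
$[\theta]_{s/p}=[t]_{s/p}$. By Chebyshev's inequality, multiplying a
weight by a nondecreasing factor cannot lower the mean of $\theta$, and
a nonincreasing factor cannot raise it.

We can now bound $\gamma=L/\bar z$. Let
$J_k=\int Q^kdz=\int_0^1Q^kdQ/p$, so that $J_1=\bar z$. Since
$E_0={\cal E}+\lambda J_2/2$ and $\partial{\cal E}/\partial\lambda=J_2/2$,
\begin{equation}
\label{L}
L=\frac{\partial E_0}{\partial\lambda}=J_2+\tfrac12\dot J_2
=J_2\left(1-\tfrac16[\theta]_{Q^2/p}\right).
\end{equation}
Multiply the Schr\"odinger equation by $Q^k\phi$, with $k=0$ or $1$,
and integrate. Because $\int\phi^3\phi_z\,dz=0$, the two terms on the
left of (\ref{first}) have equal integrals against $Q^k$. Using
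$(k+1)\int v\phi^2Q^kdz=fJ_{k+1}+\lambda J_{k+2}$, we obtain
\begin{equation}
\label{virial}
E_0=\tfrac32fJ_1+\tfrac54\lambda J_2=2fJ_2+\tfrac32\lambda J_3\,.
\end{equation}
The ratio $x=J_2/J_1$ is therefore exactly $3/4$ at $N=0$. As
$3\dot x/x=[\theta]_{Q/p}-[\theta]_{Q^2/p}\le0$, it never exceeds
$3/4$. For a lower bound, note that $(1-Q)(1-3Q)$ has zero integral
and changes sign once, from positive to negative. Its integral against
the increasing function $Q/p$ is negative, so $3J_3\le4J_2-J_1$. With
(\ref{virial}) this yields $x\ge(2N+6N_d)/(3N+8N_d)$. Finally,
\[
\frac{Nx}{2N_d+Nx}=[t]_{s/p}\le[\theta]_{Q^2/p}\le t_m\,.
\]
We insert these estimates in (\ref{L}). The resulting upper bound on
$\gamma$ increases with $x$, so we may put $x=3/4$ in it. This gives
\begin{equation}
\label{gamma}
\frac59\le\frac{(5N+12N_d)(N+3N_d)}{3(N+2N_d)(3N+8N_d)}\le\gamma\le
\frac{3(5N+16N_d)}{8(3N+8N_d)}\le\frac34\,.
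\end{equation}
The ratio of the inner bounds is at most $9/8$, so they determine
$\gamma$ to within 6\% at all densities. They meet at $\gamma=3/4$ for
$N\ll N_d$, outside the customary range.

We turn to a weak field, at first in the general model and away from
subband thresholds. The density is even in $B$ and the energy is
stationary, so to order $B^2$ the energy can be calculated in the
zero-field potential. Let $\mu_i=\mu-E_i$ and use the standard
second-order spectrum \cite{stern}. In units of $g_0e^2B^2/2m$, an
occupied subband contributes $\mu_i(z^2)_{ii}$ from the diamagnetic
term, $-\mu_iz_{ii}^2$ from the displacement of its Fermi circle, and
$-\mu_i^2\sum_{j\ne i}z_{ij}^2/(E_j-E_i)$ from subband mixing. Since
$(z^2)_{ii}=\sum_jz_{ij}^2$, the total is a sum over pairs with an
antisymmetric summand, and pairs of occupied subbands cancel. Two
derivatives with respect to $N$ give
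\begin{gather}
\label{weak}
C^{-1}(B)-C^{-1}(0)=\frac{B^2}{2m}\frac{d^2\Lambda}{dN^2}+o(B^2)\,,\\
\Lambda=g_0\sum_{E_i<\mu<E_j}z_{ij}^2\,
\frac{(\mu-E_i)(E_j-\mu)}{E_j-E_i}>0\,.\nonumber
\end{gather}
Field dependences are quoted at fixed $N$ throughout. At fixed $V_g$
the density shifts by $-(CB^2/2m)\,d\Lambda/dN$, which tends to zero
for a thick barrier.

With one subband, $\Lambda=N\sigma^2-N^2\alpha/g_0$. Here $\sigma^2$ is
the variance of $z$ and $\alpha=\sum_{j>0}z_{0j}^2/(E_j-E_0)$, so that
$\alpha\le\sigma^2/E_{10}$ with $E_{10}=E_1-E_0$. The two terms can act
on $C$ in opposite directions. To compare them in the ideal junction,
let $G=\min(Q_1,Q_2)-Q_1Q_2\ge0$ be the Green function of $-d^2/dQ^2$,
and define
\[
R=G(1/p)\,,\qquad \tau=R/p\,,\qquad S=G(\tau/p)\,.
\]
Then $R'=z-\bar z$. The solution $\phi y$ of
$(-\partial_z^2+v-E_0)\phi y=(z-\bar z)\phi$ has $\phi^2y_z=R$, and
$\alpha=\int\phi^2y_z^2\,dz$. Hence
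\begin{equation}
\label{sa}
\sigma^2=\int_0^1\tau\,dQ\,,\qquad \alpha=\int_0^1\tau^2\,dQ\,.
\end{equation}
Differentiating and using the symmetry of $G$, we find
\begin{equation}
\label{slopes}
\frac{d\ln\sigma^2}{d\ln N}=-\frac23[\theta]_\tau\,,\qquad
\frac{d\ln\alpha}{d\ln N}=-\frac43[\theta]_{\tau(\tau+S/R)}\,.
\end{equation}
The Wronskians $p^2\tau'$ and $R^2(S/R)'$ vanish at both ends, by the
behaviour of $p$ stated after (\ref{ode}). Their derivatives are
$2\tau s/p-1$ and $\tau(S/R-\tau)$. Since $s/p$ increases with $Q$,
(ii) shows first that $\tau$ is nonincreasing, and then that $S/R$ is.
Therefore
\begin{equation}
\label{cheb}
[\theta]_{\tau(\tau+S/R)}\le[\theta]_\tau\,.
\end{equation}

By (\ref{sa}), $\sigma^2$ and $\alpha$ are multiple integrals of two and
four factors $1/p(Q_i)$, with nonnegative kernels independent of $N$.
In each integrand let $\Theta=\frac13\sum_i\theta(Q_i)$, summed over
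these factors. The averages of $\Theta$ over the two integrands are the
negatives of the slopes (\ref{slopes}). The operator
$-N^2\partial^2/\partial N^2$ multiplies the integrand of $N\sigma^2$ by
\[
\Theta-\Theta^2+\dot\Theta\ge
\tfrac13\sum_i\left(\theta-\tfrac23\theta^2+\dot\theta\right)_{Q_i}
\ge(2-\tfrac53t_m)\,\Theta\,,
\]
and that of $N^2\alpha$ by
\[
\dot\Theta-(2-\Theta)(1-\Theta)\le-2+4\Theta-\tfrac74\Theta^2
\le(4-\sqrt{14})\,\Theta\,.
\]
We have used (\ref{theta}), the Cauchy inequality for the sums over
$i$, and $2+\frac74\Theta^2\ge\sqrt{14}\,\Theta$. Averaging and applying
(\ref{cheb}) and $\alpha\le\sigma^2/E_{10}$, we arrive at
\begin{equation}
-N\frac{d^2\Lambda}{dN^2}\ge\frac43\,\sigma^2[\theta]_\tau
\left(1-\frac56t_m-(4-\sqrt{14})\frac{\mu-E_0}{E_{10}}\right).
\end{equation}
Since $[\theta]_\tau>0$, it follows that
\begin{equation}
\label{sign}
\left.\frac{\partial C}{\partial(B^2)}\right|_{B=0}>0
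\qquad\text{if}\qquad
\frac{\mu-E_0}{E_{10}}\le0.645\,\frac{N+12N_d}{N+2N_d}\,.
\end{equation}
With one occupied subband $\mu-E_0<E_{10}$, so the condition holds
automatically for $N\le16N_d$. The limit $N_d=0$ can be solved by
scaling. There $N\sigma^2\propto N^{1/3}$ and $N^2\alpha\propto N^{2/3}$,
which give $d^2\Lambda/dN^2=-2\Lambda/9N^2$. The capacitance again
rises throughout the one-subband range.

At larger fields the Fermi contour is strongly deformed, and one may
ask whether it can split and produce a van Hove singularity in $C$. In
the lowest subband of the ideal junction it cannot. Take $N_d>0$, and
measure lengths in $\ell$ and energies in $\hbar\omega_c$. The
Hellmann--Feynman theorem gives $dE_0/dX=X-\langle z\rangle$.
Multiplying the Schr\"odinger equation by $\phi_z$ and integrating
gives $\frac12\phi_z(0)^2=\langle v_z+z-X\rangle$. With
$\psi=\phi/\phi_z(0)$, therefore,
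\begin{equation}
\label{band}
\frac{dE_0}{dX}=\phi_z(0)^2
\left(\int_0^\infty v_z\psi^2\,dz-\frac12\right).
\end{equation}
The function $y=\partial\ln\psi/\partial X$ vanishes at $z=0$. The
derivative of the Schr\"odinger equation with respect to $X$ shows that
$\phi^2y_z=2\int_z^\infty(z'-\langle z\rangle)\phi^2dz'>0$. Thus $\psi$
increases with $X$ at every $z>0$, and since $v_z>0$ the bracket in
(\ref{band}) has a positive derivative. As $E_0\to\infty$ for
$X\to\pm\infty$, the subband has exactly one critical point, a
nondegenerate minimum. (A similar property is known for the Neumann
problem without a potential \cite{dauge}.) The Fermi contour remains a
single smooth curve, and (\ref{series}) has no singularity as long as
the other subbands stay empty.

This also lets us find the limit $B\to\infty$ at fixed $N$ and $N_d>0$.
Define $\eta\propto B^{-3/2}$ and $\xi>1$ by
\begin{equation}
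\eta=\frac{e^2(N_d+N/2)\,\ell}{\epsilon\hbar\omega_c}
=\frac{2}{\sqrt\pi}\,\xi^2\exp(-\xi^2)\,.
\end{equation}
For $v=0$ the lowest level is $\frac12+w(X)$, with
$w=\pi^{-1/2}X\exp(-X^2)\,[1+O(X^{-2})]$ \cite{popoff}. This expansion
follows from the parabolic-cylinder condition $D_w(-\sqrt2X)=0$ and may
be differentiated. Whatever the charge distribution, $v_z$ lies between
two fixed positive multiples of $\eta$, so $v$ is a small perturbation.
Near $X=\xi$ it adds $\langle v_z\rangle$ to $dE_0/dX$, to leading
order, and $O(\eta)$ to $d^2E_0/dX^2$. The unique minimum is thus at
$X_*=\xi+O(1/\xi)$, with curvature
$\kappa=2\xi\langle v_z\rangle[1+O(1/\xi)]$.

The Fermi sea is an ellipse of half-width
$b=(2\pi N\ell^2)^{1/2}\kappa^{-1/4}=O(B^{-1/8})$ in $X$. This is
consistent, because $\kappa$ varies only on the larger scale $1/\xi$,
and $\kappa b^2\ll1$ leaves the higher subbands empty. Up to negative
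powers of $B$, every occupied orbital has
$\phi^2=\pi^{-1/2}\exp[-(z-X_*)^2]$. It follows that
$\langle Q\rangle=\frac12$, $\langle v_z\rangle=\eta$ and
$X_*=\xi+O(\xi^{-3})$.

We now evaluate $L$ from (\ref{ineq}). The term $K$ gives the mean of
$\min(z,z')$, which is $X_*-(2\pi)^{-1/2}$. In $KPK$ the intersubband
part of (\ref{P}) contributes only $O(\eta)$. In the other part,
$g\simeq g_0\kappa^{-1/2}$, ${\rm Var}\,X=b^2/2$, and the diagonal
element of $K\rho$ has slope $e^2\ell/2\epsilon$ in $X$. It lowers $L$
by $(t_m/4\xi)[1+O(1/\xi)]$. The induced charge $PK\rho$ amounts to a
displacement of the Gaussian by $O(1/\xi)$, so the remainder $KPKPK$ is
$O(\xi^{-2})$. The term $1/e^2g$ is smaller by a power of $B$. In
ordinary units,
\begin{equation}
\label{high}
C^{-1}=C_b^{-1}+\frac{\ell}{\epsilon}\left[\xi-\frac{1}{\sqrt{2\pi}}
-\frac{N}{4\xi(N+2N_d)}+O(\xi^{-2})\right].
\end{equation}
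The capacitance approaches $C_b$ from below as $(\ln B/B)^{1/2}$, more
slowly than the Thomas--Fermi law of \cite{sammon}. Equation
(\ref{high}) is the limit of the uniform Hartree solution. In a real
layer, correlations eventually take over \cite{sammon}.

It remains to treat the steps. We return to the general model at
arbitrary $B$, and let $\mu$ reach the minimum $E_1$ of an empty
pocket. Denote the density of states of this pocket by $g_1$, its
orbital density by $\rho_1=\rho+r$, and its population by $N_1$. At
threshold the pocket has no area and adds nothing to (\ref{P}). If
$g$, $\rho$ and $\tilde K$ refer to the empty side, then on the
occupied side $\delta v=\tilde K(\rho\,\delta N+r\,\delta N_1)$ and
\[
\delta\mu=\frac{\delta N-\delta N_1}{g}+\langle\rho,\delta v\rangle
=\frac{\delta N_1}{g_1}+\langle\rho_1,\delta v\rangle\,.
\]
Put
\begin{equation}
A=\frac1g-\langle r,\tilde K\rho\rangle\,,\qquad
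D=\frac1g+\frac1{g_1}+\langle r,\tilde Kr\rangle\,.
\end{equation}
The difference of the two expressions for $\delta\mu$ gives
$D\,\delta N_1=A\,\delta N$. The first expression differs from its
value on the empty side by $-A\,\delta N_1$. The change of $C^{-1}$ on
occupying the pocket is therefore
\begin{equation}
\label{step}
e^2\Delta(C^{-1})=-\frac{A^2}{D}
=-\left.\frac{d(\mu-E_1)}{dN}\right|_{\rm empty}
\left.\frac{dN_1}{dN}\right|_{\rm occupied}.
\end{equation}
If the pocket fills continuously as $N$ passes the threshold, the last
two factors cannot have opposite signs. Continuous filling therefore
never lowers the capacitance. A negative $D$ requires the
exchange-correlation term and, for $A\ne0$, means that the filling is
discontinuous, as reported in \cite{goni}.

For the second subband of the ideal junction at $B=0$ we can say more.
Again let $\hbar^2/2m=1$. Writing an excited orbital as $\phi y$ gives
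\begin{equation}
E_{10}=\min\left\{\int_0^1p^2y'^2dQ\;:\;
\int_0^1y\,dQ=0,\ \int_0^1y^2dQ=1\right\}.
\end{equation}
The constraints do not involve $N$, so $\dot E_{10}/E_{10}$ is $\frac23$
of a weighted mean of $\theta$ and lies between $0$ and $\frac23t_m$.
Hence $N/E_{10}$ increases strictly, and the threshold $N=g_0E_{10}$ is
unique. At that point $g_0A=1-\dot E_{10}/E_{10}$, so that
\begin{equation}
\label{A}
\tfrac13\le g_0A\le1\,.
\end{equation}
Since $D>2/g_0$ by (\ref{ineq}), we conclude that
\begin{equation}
\label{bound}
0<-\Delta(C^{-1})<\frac{1}{2e^2g_0}\,.
\end{equation}
The right-hand side is the universal density-of-states step identified
in \cite{js}. The remaining contributions, taken together, always
oppose it and never overcome it.

Neither bound can be improved. For $N_d\to\infty$ the threshold density
scales as $N_d^{2/3}$. Then $t_m$ and the sizes of both orbitals tend
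to zero, so $g_0A\to1$ and $g_0D\to2$. For $N_d\to0$ the lowest orbital
stays bound, because (\ref{virial}) and $x\le3/4$ give a binding energy
$\lambda\bar z-E_0\ge\lambda\bar z/16$ at $f=0$. The level $E_1$ is the
ground level of the Darboux partner potential \cite{susy}
\[
v-2(\ln\phi)_{zz}=\lambda\bar z+fz+\frac{2fQ}{p}
+\lambda\left(\frac{Q^2}{p}-\int_0^Q\frac{Q_1\,dQ_1}{p(Q_1)}\right).
\]
The last term has short range, and it is nonnegative because $Q/p$
increases. The preceding term is positive, and is $O(f)$ away from the
barrier. The channel alone therefore supports neither a second bound
state nor a threshold resonance. As $f\to0$, $E_1$ tends to
$\lambda\bar z$, and the partner ground state tends to the lowest Airy
state on the scale $\ell_d=(\epsilon\hbar^2/2me^2N_d)^{1/3}$. The same
is true of $\phi_1$, which is obtained from it by applying
$\partial_z+\phi_z/\phi$, since $\phi_z/\phi$ tends to a nonzero
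constant on that scale.

The threshold density thus has a finite, nonzero limit. Moreover,
$\dot E_{10}=\langle r,\dot v\rangle$ tends to the value of
$\dot v(\infty)-\dot E_0$ at $f=0$. By scaling this is $\frac23E_{10}$,
so $g_0A\to\frac13$. Equation (\ref{virial}) with $\lambda=0$ gives
$J_2=\zeta\ell_d/2$ for the Airy state, where $-\zeta=-2.338\ldots$ is
the first zero of the Airy function. Hence
$\langle r,Kr\rangle\simeq e^2\zeta\ell_d/2\epsilon$. The slope of $Kr$
is at most $e^2/\epsilon$ in magnitude, so by (\ref{P}) and
(\ref{ineq}) screening subtracts no more than the bounded amount
$2N(e^2/\epsilon)^2\sigma^2/E_{10}$. Equation (\ref{step}) becomes
\begin{equation}
\label{pure}
\Delta(C^{-1})\simeq-\frac{2\epsilon}{9\zeta e^4g_0^2\,\ell_d}
\propto-N_d^{1/3}\qquad(N_d\to0)\,.
\end{equation}

The bounds (\ref{A}) also hold with $v_{xc}=-cn^{1/3}$, $c>0$, the form
\cite{ruden} used in \cite{js}. It adds $s_x=\frac14cN^{1/3}p^{4/3}$ to
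$s$ in (\ref{first}) and (\ref{ode}), and the equation for $\theta$
becomes
\[
(p^2\theta')'=\frac6p\left[s(\theta-t)
+\tfrac59s_x\left(\theta-\tfrac35\right)\right].
\]
Argument (i) applies with $4s$ replaced by $4s+\frac43s_x$ and gives
$0\le\theta\le1$, which is all that (\ref{A}) requires. For continuous
filling, $-e^2g_0\Delta(C^{-1})$ then lies between $\frac13dN_1/dN$ and
$dN_1/dN$. This relation has no adjustable parameter and could be
tested by measuring $N_1$ from Shubnikov--de Haas oscillations.

For the sample of \cite{hampton}, the parameters adopted in \cite{js}
correspond to $N_d=2.2\times10^{10}\,{\rm cm^{-2}}$, with $N$ from
$1\times10^{11}$ to $4\times10^{11}\,{\rm cm^{-2}}$. In the ideal
junction with one subband, (\ref{gamma}) then gives $0.57<\gamma<0.68$,
and (\ref{sign}) applies at least up to
$N=3.5\times10^{11}\,{\rm cm^{-2}}$. In that range a minimum of $C(B)$
at nonzero field must be preceded by a maximum, and it cannot be a van
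Hove feature of the lowest subband. If a second subband is occupied at
$B=0$, it has to empty at some field, since only the lowest survives as
$B\to\infty$. Unless $A$ happens to vanish, $C$ falls there. It later
climbs toward $C_b$, which exceeds all its other values, so a minimum
at an intermediate field is unavoidable.

In conclusion, the series formula (\ref{series}) and the step law
(\ref{step}) hold for the full model of \cite{js} at any in-plane
field. For the ideal junction, the reduction to (\ref{ode}) bounds the
centroid prefactor, fixes the sign of the weak-field effect, and gives
optimal limits for the step. The weak-field sign remains open for
$N>16N_d>0$ when the condition in (\ref{sign}) fails. We have not
determined the position or depth of the observed minimum. A
quantitative fit still calls for numerical work that includes exchange
and penetration into the barrier.

\end{document}
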